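# Elastic-Degenerate String Matching in $O(nm^{9/8+\varepsilon}+N)$ Time, With or Without Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic-degenerate string is a sequence of $n$ sets of strings of total size $N$. We find a pattern of length $m$ in it, with any fixed number $k\ge0$ of mismatches or edits, deterministically and online in $O(nm^{\omega/2+\varepsilon}+N)$ time. Here $\omega\le 9/4$ is the matrix multiplication exponent, so the exponent of $m$ is at most $9/8+\varepsilon$. The previous exponents were $5/4$ for exact matching, $3/2$ for mismatches and $2$ for edits. We also show that any exponent below $9/8$, by any kind of algorithm, would improve the $O(E^{9/5})$ bound of Alon, Yuster and Zwick for detecting a directed 9-cycle in a graph with $E$ edges.

## 1. Introduction

An *elastic-degenerate (ED) string* is a sequence $T=T_1\cdots T_n$ of nonempty finite sets of strings, called *segments* [IKP21]. It is a standard representation of a collection of similar genomes. For a set $D$ of strings put $\|D\|=\sum_{S\in D}(|S|+1)$, and let $N=\sum_t\|T_t\|$.

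Let $\delta$ be the Hamming distance (infinite for unequal lengths) or the edit distance. In *$k$-EDSM* we are given $T$ and a pattern $P$ of length $m$. We must report every $t$ for which there are $S_1\in T_1,\dots,S_t\in T_t$ and a prefix $Y$ of $S_t$ such that some suffix of $S_1\cdots S_{t-1}Y$ is within distance $k$ of $P$. An *online* algorithm decides $t$ before reading $T_{t+1}$.

In applications $N$ is huge. The central question is therefore how small $\gamma$ can be in a running time $O(nm^\gamma+N)$.

### Previous results

| Problem | Time | Reference |
|---|---|---|
| exact | $O(nm^2+N)$ | Grossi et al. [G+17] |
| exact | $\tilde O(nm^{3/2})+O(N)$ | Aoyama et al. [A+18] |
| exact | $\tilde O(nm^{\omega-1})+O(N)$ | Bernardini et al. [B+22] |
| one mismatch | $\tilde O(nm^{3/2})+O(N)$ | Gawrychowski et al. [G+25] |
| $k=O(1)$ mismatches | $\tilde O(nm^{3/2}+N)$ | [G+25] |
| one edit | $O(nm^2+N)$ | Pissis, Radoszewski and Zuba [PRZ25], improving [B+24] |
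| $k=O(1)$ edits | $\tilde O(nm^2+N)$ | [PRZ25] |

With the recent bound $\omega\le9/4$ [Ope26, ABZ26], the exponent of [B+22] becomes $5/4$. Other algorithms [BPPR20, PRZ25] depend polynomially on $k$, but take $\Omega(mN)$ time in the worst case.

A reduction from triangle detection shows that exponent $3/2$ is conditionally optimal for *combinatorial* algorithms [B+22]. It does not exclude $\tilde O(nm+N)$ time for general algorithms.

### New results

**Theorem 1.** For all fixed $k\ge 0$ and $\varepsilon>0$, and for both distances, $k$-EDSM can be solved deterministically and online in time
$$O(nm^{\omega/2+\varepsilon}+N)\subseteq O(nm^{9/8+\varepsilon}+N).$$
For growing $k=o(\log m/\log\log m)$, the time is $O((nm^{\omega/2}+N)\,m^{\varepsilon})$.

This improves every row of the table, including exact matching. For fixed $k$ there is no logarithmic factor on $N$.

As in earlier work, the main subproblem is *active prefixes*. Strings are indexed from 0, and $P[i..j)=P[i]\cdots P[j-1]$. In $\mathrm{AP}_k$ we are given $P$, a set $U\subseteq\{0,\dots,m\}$ and a dictionary $D$. We must compute
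$$\mathrm{Ext}_k(P,U,D)=\{j:\ \delta(P[i..j),S)\le k\text{ for some }i\in U,\ i\le j,\ S\in D\}.$$
Let $\gamma_k$ be the infimum of all $\gamma$ for which $\mathrm{AP}_k$ has a deterministic $O(m^\gamma+\|D\|)$-time algorithm.

Gawrychowski et al. [G+25] asked whether passing from $k=0$ to a constant $k>0$ must increase the dependence on $m$. A black-box reduction shows that the exponent does not change at all.

**Theorem 2.** For every fixed $k$ and both distances, $\gamma_k=\gamma_0\le\omega/2$.

The next two theorems say what it would take to go below $9/8$.

**Theorem 3.** Fix $k\ge0$, either distance, and an odd integer $p\ge3$. Suppose that for some $\gamma<p/(p-1)$, the existence of an occurrence in $k$-EDSM over a constant-size alphabet can be decided in $n^{O(1)}(m^\gamma+N)$ time. Then, for some $\eta>0$, a directed $p$-cycle in a graph with $E$ edges can be detected in $O(E^{2p/(p+1)-\eta})$ time.

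For odd $p$, Alon, Yuster and Zwick [AYZ97] achieve exponent $2p/(p+1)$. The Yuster–Zwick algorithm uses fast matrix multiplication and has exponent $\omega(p+1)/(2\omega+p-1)$ [YZ04, DVV19]. For $p=9$ and $\omega=9/4$, both exponents equal $9/5$, and we know of no faster algorithm. Hence **the exponent $9/8$ is optimal for every fixed $k$, unless 9-cycle detection can be improved polynomially.** Moreover, an $\tilde O(nm+N)$ algorithm would beat [AYZ97] for every odd $p$.

**Theorem 4.** We have $\gamma_0<9/8$ if and only if, for some $\eta>0$, the Boolean product of an arbitrary $d\times d$ matrix and a $d\times d$ matrix with at most $d^{5/4}$ ones can be computed deterministically in $O(d^{9/4-\eta})$ time.

At this density the naive algorithm and fast dense multiplication both have exponent $9/4$.

Theorems 1 and 2 are unconditional, while optimality is conditional. Several fine-grained hypotheses have recently been refuted (for example in [AV26]), so we state Theorems 3 and 4 as reductions. By Theorems 2 and 4, a faster sparse product would immediately speed up $k$-EDSM for every fixed $k$.

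### Method and credit

Both algorithms rest on one fact. If each letter of a string is predicted from the $L$ preceding letters by plurality vote, only an $O(\log m/L)$ fraction of the predictions fail.

For exact matching, the failures divide the dictionary into groups. Each group is either cheap to process naively or is a matrix product of dimension $\tilde O(\sqrt m)$. For approximate matching, an error that follows a long exact match is a failed prediction in at least one of the two strings. This leaves few places where an error can be repaired.

The underlying entropy inequality is textbook material [CT06, Ch. 4], and it resembles the bound on irreducible LCP values [KMP09]. Combining matrix multiplication with the FFT for this problem is due to [B+22], whose gadgets we adapt in Sections 5 and 6. Repairing the string that leaves the popular direction is the idea behind $k$-errata trees [CGL04]. Our parameter $B$ is analogous to the trade-off parameter in [Tsu10].

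## 2. Preliminaries

We use the word RAM, with letters that fit in a word. Logarithms are binary. In the algorithms, $\tilde O$ hides factors polylogarithmic in $m$. We use four standard tools.

1. A deterministic dictionary on $m$ keys with constant query time can be built in $O(m\log m)$ time [Ruž08]. We can therefore rename the letters of $P$ to $1,\dots,m$ and all other letters to $0$. This preserves all distances to fragments of $P$.
2. A suffix tree supporting constant-time longest common extension (LCE) queries can be built in linear time [Far97, HT84]. It assigns names to all fragments of a given length in linear time, with equal names exactly for equal fragments. Together with tool 1, it finds an occurrence of $S$ in $P$, if there is one, in $O(|S|+1)$ time.
3. For fragments $X,Y$, the value $\min(\delta(X,Y),k+1)$ can be computed in $O((k+1)^2)$ time using LCE queries [LV88].
4. Fix $\theta>\omega$. Two $s\times s$ matrices with $O(\log m)$-bit integer entries, where $s\le m^{O(1)}$, can be multiplied in $O(s^\theta)$ time. Polynomials of degree less than $\Delta$ over any ring, not necessarily commutative, can be multiplied with $\Delta\operatorname{polylog}\Delta$ ring operations [CK91].

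The following reduction is standard [G+17, G+25].

**Lemma 5.** In online $k$-EDSM, segment $T_t$ can be processed with $O((k+1)^2)$ computations of $\mathrm{Ext}_e(P,\cdot,T_t)$, where $e\le k$, and $O((k+1)^3(m\log m+\|T_t\|))$ further time.

*Proof.* Let $A_t^e$ be the set of $j$ such that $P[0..j)$ is within distance $e$ of a suffix of some $S_1\cdots S_t$. The sets $A_0^e$ are immediate.

Split an alignment at the last segment boundary. This shows that $A_t^e$ is the union of

- the sets $\mathrm{Ext}_{e-e'}(P,A_{t-1}^{e'},T_t)$ for $0\le e'\le e$, and
- the set of $j$ such that $P[0..j)$ is within distance $e$ of a suffix of a string in $T_t$.

Likewise, $t$ must be reported exactly when

- $P$ is within distance $k$ of a fragment of a string in $T_t$, or
- for some $e\le k$ and $i\in A_{t-1}^e$, the string $P[i..m)$ is within distance $k-e$ of a prefix of a string in $T_t$.

Strings within distance $k$ differ in length by at most $k$. So, apart from the Ext calls, we compare only $O((k+1)\|T_t\|)$ pairs of fragments. We do this with tools 1–3. ∎

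**Lemma 6 (prediction lemma).** Consider a multiset of strings of total length at most $M$, and let $L\ge0$. Let $f(Y)$ be the number of occurrences of $Y$ in its members. For a string $Z$ of length $L$, put $g(Z)=\sum_c f(Zc)$, and let $\mathrm{top}(Z)$ be a letter $c$ maximizing $f(Zc)$. Put $\Phi=M\log M/(L+1)$. Then, for every $B\ge2$,
$$\sum_{Z}\ \sum_{c\ne \mathrm{top}(Z)}f(Zc)\le\Phi, \tag{1}$$
$$\sum_{Z}\ \sum_{c:\ f(Zc)<g(Z)/B}f(Zc)\le\frac{\Phi}{\log B}. \tag{2}$$

*Proof.* We may assume the total length is exactly $M$. Concatenate the strings into a cycle, and read letters $X_0,\dots,X_L$ from a uniformly random position. Let $I$ indicate that this reading stays inside one member without passing its end.

The letters are a function of the starting position, and their distribution is invariant under shifts. Conditioning does not increase the entropy $H$. Hence
$$\log M\ \ge\ \sum_{j=0}^L H(X_j\mid X_0,\dots,X_{j-1})\ \ge\ (L+1)\,H(X_L\mid X_0,\dots,X_{L-1},I).$$
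The event $I=1$ contributes
$$\frac1M\sum_{Z,c}f(Zc)\log\frac{g(Z)}{f(Zc)}$$
to the last entropy. So the sum in this expression is at most $\Phi$, and all its terms are nonnegative. The logarithm is at least $1$ for the terms in (1), and at least $\log B$ for the terms in (2). ∎

## 3. Exact matching

**Proposition 7.** For every fixed $\theta>\omega$, $\mathrm{AP}_0$ can be solved in $\tilde O(m^{\theta/2})+O(\|D\|)$ time.

First find one occurrence in $P$ of each $S\in D$, and discard the strings that have none. Strings of length at most 3 are handled in linear time by naming the fragments of these lengths.

Split the other strings into $O(\log m)$ classes. A class contains the strings with $4L\le|S|<8L$, where $L$ is a power of two. It suffices to process one class in $\tilde O(m^{\theta/2})$ time plus $O(|S|)$ time per string.

### 3.1 Marking the de Bruijn graph

Consider the graph whose vertices are the distinct length-$L$ substrings of $P$. Its edges are the distinct length-$(L+1)$ substrings, each directed from its prefix to its suffix.

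Position $x\in[0,m-L)$ *carries* the edge $P[x..x+L+1)$. The *frequency* of an edge is the number of positions carrying it. A string $S$ of our class is a walk with $|S|-L\ge3L$ edges, and this walk determines $S$.

We mark edges in two steps.

1. At every vertex, mark all outgoing edges except one of maximum frequency. Do the same for incoming edges. The unmarked edges now form vertex-disjoint paths and cycles.
2. Cut each of these paths and cycles into blocks of $L$ consecutive edges and one remainder of fewer than $L$ edges. In each block, mark an edge of minimum frequency.

A position is *marked* if its edge is marked. The construction takes $\tilde O(m)$ time and has three properties.

**(a)** *There are $O(m\log m/L)$ marked positions.* For step 1, apply (1) to $P$ and to its reversal. Step 2 marks at most a $1/L$ fraction of the frequency of each block, so at most $m/L$ positions.

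**(b)** *An unmarked walk is determined by its length together with its first vertex, or together with its last vertex.* Indeed, each vertex has at most one unmarked outgoing edge and at most one unmarked incoming edge.

**(c)** *An unmarked walk with at least $3L$ edges lies on an unmarked cycle with fewer than $L$ edges.* No unmarked component contains a whole block. So an unmarked cycle consists of a remainder only. An unmarked path consists of at most two partial blocks and a remainder, and has at most $3L-3$ edges.

### 3.2 Strings with a marked edge

A *site* is a pair $(u,v)$ of marked positions with $u\le v<u+8L$. Its *label* is $P[u..v+L+1)$.

Let $\alpha(u)$ be the number of consecutive unmarked positions immediately before $u$. Let $\beta(v)$ be the number immediately after $v$. Cap both numbers at $8L$. The *width* of the site is $1+\max(\alpha(u),\beta(v))$.

For fixed $v$, the intervals $[u-\alpha(u),u]$ over all sites $(u,v)$ are disjoint and lie in $(v-16L,v]$. Hence $\sum_u(1+\alpha(u))\le16L$. Symmetrically, $\sum_v(1+\beta(v))\le 16L$ for fixed $u$. By (a),
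$$\text{the total width of all sites is }O(m\log m). \tag{3}$$
In particular, we can list the sites and sort them by label in $\tilde O(m)$ time, using LCE queries.

Suppose $S$ has a marked edge. Let $a$ be the number of its edges before the first marked one, and $b$ the number after the last marked one. Call $K=S[a..|S|-b)$ its *core*.

**Claim.** The occurrences of $S$ are exactly the fragments $P[u-a..v+L+1+b)$, where $(u,v)$ is a site with label $K$, $\alpha(u)\ge a$ and $\beta(v)\ge b$.

*Proof.* The first and last marked positions of an occurrence form such a site. Conversely, take such a site. The $a$ edges before $u$ and the first $a$ edges of $S$ form unmarked walks with the same last vertex. They coincide by (b). The same argument applies to the last $b$ edges. ∎

Scanning the known occurrence of $S$ gives $a$, $b$ and a site with label $K$ in $O(|S|)$ time. Put $S$ in the *group* $(K,s)$, where $s$ is the power of two with $s\le1+\max(a,b)<2s$. Note that $s\le|S|$.

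The *rows* of the group are the sites with label $K$ and width at least $s$. By the claim, they account for all occurrences of its strings. Let $r$ be the number of rows. A site of width $w$ is a row only for powers of two $s\le w$, and these sum to at most $2w$. So (3) gives
$$\sum_{\text{groups}}rs=O(m\log m). \tag{4}$$

**Case $r\le s$.** Test each string against each row using the claim. Report the end of every occurrence that starts in $U$. This costs $O(s)=O(|S|)$ per string.

**Case $r>s$.** Form 0/1 matrices $X$ of size $r\times2s$ and $A$ of size $2s\times2s$:

- $X[(u,v),a]=1$ if $a\le\alpha(u)$ and $u-a\in U$;
- $A[a,b]=1$ if the group contains a string with parameters $a,b$.

Report $v+L+1+b$ whenever $(XA)[(u,v),b]>0$ and $b\le\beta(v)$. This is correct by the claim.

The product takes $O((r/s)s^\theta)=O(rs\cdot s^{\theta-2})$ time. Moreover, $s^2<rs=O(m\log m)$. By (4), all these products together take $\tilde O(m\cdot m^{(\theta-2)/2})=\tilde O(m^{\theta/2})$ time.

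### 3.3 Strings without a marked edge

By (c), such a string lies on an unmarked cycle $C$ with $q<L$ edges. Group these strings by their cycle. Number the vertices of $C$ as $0,\dots,q-1$ in order, and let $a(S)$ be the number of the first vertex of $S$.

A *run* of $C$ is a maximal interval $[x_1,x_2]$ of positions carrying edges of $C$. Only runs with at least $3L$ positions can contain an occurrence. Cover each such run by the *windows*
$$P[y..\min(y+16L,\ x_2+L+1))\qquad\text{for } y=x_1,\ x_1+8L,\ x_1+16L,\dots\le x_2 .$$
Every occurrence of a string of the group lies inside a window. Let $r$ be the number of windows of $C$. The runs of all cycles are disjoint, so
$$\sum_C rL\le m. \tag{5}$$

Consider a window $W=P[y..y')$ whose first vertex has number $\varphi$. Give each $x\in[y,y']$ the *coordinate* $x-y+\varphi$. By (b), $S$ occurs at $x$ inside $W$ if and only if $x+|S|\le y'$ and the coordinate of $x$ is congruent to $a(S)$ modulo $q$.

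**Case $r\le q$.** List all occurrences of each string, and report the ends of those that start in $U$. This costs $O(rL/q)=O(|S|)$ per string.

**Case $r>q$.** Form an $r\times q$ matrix $X$ and a $q\times q$ matrix $A$. Their entries are polynomials in $z$ with 0/1 coefficients:

- $X[W,a]$ contains $z^t$ if $W$ has a position with coordinate $tq+a$ and this position is in $U$;
- $A[a,b]$ contains $z^t$ if the group has a string $S$ with $a(S)=a$ and $a+|S|=tq+b$.

Take a position of $W$ with coordinate $tq+b$. It ends an occurrence inside $W$ that starts in $U$ exactly when $z^t$ has a nonzero coefficient in $(XA)[W,b]$.

These coefficients count starting positions, so we may compute modulo $m+2$. All degrees are $O(L/q)$. By tool 4, the product takes time
$$\tilde O\big((r/q)\,q^\theta\,(L/q)\big)=\tilde O(rL\cdot q^{\theta-2}).$$
Here $q^2<rL\le m$, so by (5) the total is $\tilde O(m^{\theta/2})$. This proves Proposition 7. ∎

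## 4. Removing errors one at a time

**Lemma 8.** Let $k\ge1$ and $B\ge2$ be integers. Let $(P,U,D)$ be an instance with $|P|=m$ and $\|D\|=N$, and put $\lambda=\log(2mN)$. Computing $\mathrm{Ext}_k(P,U,D)$ reduces to computing $\mathrm{Ext}_{k-1}(P_i,U_i,D_i)$ for $O(\lambda)$ instances with
$$\sum_i|P_i|=O(k^2Bm\lambda^2),\qquad \sum_i\|D_i\|=O\Big(N+\frac{kN\lambda}{\log B}\Big).$$
The reduction takes time linear in the sum of these bounds. The hidden constants are absolute.

*Proof.* For each power of two $\ell$, let $D_\ell=\{S\in D:\ell\le|S|+1<2\ell\}$ and $N_\ell=\|D_\ell\|$. At most $\lambda$ classes are nonempty, and we treat each separately. Put
$$L=\lfloor(\ell-1)/(k+1)\rfloor,\qquad\text{so that } L+1\ge\ell/(k+1).$$

**Step 1: choose the positions to edit.** Apply Lemma 6 to the multiset containing $N_\ell$ copies of $P$ and $m$ copies of each string of $D_\ell$. The copies only act as weights and are not written down. With $M=2mN_\ell$ we get
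$$\Phi\le 2(k+1)mN_\ell\lambda/\ell.$$
Define the set of *common* letters after $Z$ by
$$\mathrm{Com}(Z)=\{\mathrm{top}(Z)\}\cup\{c:f(Zc)\ge g(Z)/B\}.$$
We use it only when $g(Z)>0$. It then has at most $B$ elements, because the second set contains $\mathrm{top}(Z)$ whenever it is nonempty.

The *context* of a position $x\ge L$ in a string consists of the $L$ preceding letters.

- A position $x$ of $S\in D_\ell$ with context $Z$ is *rare* if $S[x]\notin\mathrm{Com}(Z)$.
- A pair $(y,c)$ is a *candidate* if $y$ is a position of $P$ with context $Z$ and $c\in\mathrm{Com}(Z)\setminus\{P[y]\}$.

By (2), the number of rare positions in all of $D_\ell$ is at most
$$\frac{\Phi}{m\log B}=O\Big(\frac{kN_\ell\lambda}{\ell\log B}\Big). \tag{6}$$

We count candidates in two parts. By (1), at most $\Phi/N_\ell$ positions $y$ have $P[y]\neq\mathrm{top}(Z)$, and each gives at most $B$ candidates.

Every other candidate has $c\ne\mathrm{top}(Z)$ and $g(Z)\le Bf(Zc)$. For fixed such $Z$ and $c$, there are at most $g(Z)/N_\ell\le Bf(Zc)/N_\ell$ choices of $y$. Summing with (1) gives at most $B\Phi/N_\ell$ further candidates. So the number of candidates is at most
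$$2B\Phi/N_\ell=O(kBm\lambda/\ell). \tag{7}$$

By naming fragments and radix sorting, we list the rare positions and the candidates in $O(m+N_\ell)$ time plus constant time per candidate.

**Step 2: define variants.** A *repair* of a string at position $x$ *towards* a letter $c$ is one of three operations: replace the letter at $x$ by $c$, delete it, or insert $c$ before it. For Hamming distance only replacement is allowed. Let $\#$ be a new letter.

Let $F=P[i..j)$ and $S\in D_\ell$. We index the letters of $F$ by their positions in $P$. The *forward variants* of $(F,S)$ are the pairs obtained by one of the following actions.

- **V0.** Do nothing. For edit distance, we may instead delete the last letter of $F$ or of $S$.
- **V1.** Repair $S$ at a rare position with context $Z$ towards $\mathrm{top}(Z)$.
- **V2.** Repair $F$ at $y$ towards $c$, where $(y,c)$ is a candidate and $i\le y<j$.
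- **V3.** Write $\#$ at one rare position of $S$, and also at one position $y\in[i,j)$ that belongs to a candidate.

The *backward variants* are the mirror images. We reverse $P$ and all dictionary strings, perform Step 1 there, form the forward variants, and reverse them back.

**Claim.** $\delta(F,S)\le k$ if and only if some variant of $(F,S)$ has distance at most $k-1$.

*Proof of "if".* For V0–V2 this is the triangle inequality. For V3, take an optimal alignment of the variant and restore the two original letters. Only a column pairing $\#$ with $\#$ can become more expensive, because any other column containing $\#$ already costs 1. So the cost grows by at most 1.

*Proof of "only if".* By V0 we may assume $\delta(F,S)=k$. An optimal alignment divides $S$ into $k+1$ possibly empty blocks that are matched exactly, and at most $k$ other letters. The longest block has length at least
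$$\lceil(|S|-k)/(k+1)\rceil=\lfloor|S|/(k+1)\rfloor\ge L.$$
Hence we can write
$$F=F_1YF_2,\qquad S=S_1YS_2,\qquad |Y|\ge L,\qquad \delta(F_1,S_1)+\delta(F_2,S_2)=k.$$
By mirror symmetry, assume $\delta(F_2,S_2)>0$. Removing a common first letter preserves both distances. So we may extend $Y$ until $F_2$ and $S_2$ have no common first letter.

If one of them is now empty, we are in the edit case. Deleting the last letter of the other decreases $\delta(F_2,S_2)$, so V0 applies.

Otherwise $F_2=\sigma F_3$ and $S_2=\tau S_3$ for letters $\sigma\neq\tau$, and
$$\delta(F_2,S_2)=1+\min\{\delta(F_3,S_3),\ \delta(F_2,S_3),\ \delta(F_3,S_2)\}. \tag{8}$$
For Hamming distance, only the first term of the minimum is finite.

Let $y$ be the position of this $\sigma$ in $P$, and let $x$ be the position of this $\tau$ in $S$. They have the same context $Z$, namely the last $L$ letters of $Y$.

The three repairs of $S$ at $x$ towards $\sigma$ realize the three terms of the minimum in (8). So one of them gives total distance at most $k-1$. The same holds for the repairs of $F$ at $y$ towards $\tau$. There are three cases.

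1. If $\tau\in\mathrm{Com}(Z)$, then $(y,\tau)$ is a candidate, and V2 applies.
2. If $\tau\notin\mathrm{Com}(Z)$ and $\sigma=\mathrm{top}(Z)$, then $x$ is rare, and V1 applies.
3. Otherwise $x$ is rare and $(y,\mathrm{top}(Z))$ is a candidate. The three terms of (8) are realized, in order, by V3, by deleting $S[x]$ (V1), and by deleting $P[y]$ (V2).

This proves the claim.

**Step 3: test all variants with $O(1)$ instances.**

For V0, use $(P,U,D_\ell)$. For edit distance, also report $j+1$ for each of its outputs $j<m$, and add three instances. In the first, delete the last letter of every nonempty dictionary string. In the second, delete the first letter instead. In the third, replace $U$ by $\{i+1:i\in U,\ i<m\}$.

For V1, keep $P$ and $U$, and use all repaired strings as the dictionary.

For V2 and V3, the variant of $F$ has the form
$$P[i..y)\,J\,P[y+1..j),$$
where the string $J$ has length at most 2. Each candidate gives $O(1)$ choices of $J$. Only fragments with $|F|\le R:=2\ell+k$ can be within distance $k$ of a string of $D_\ell$. For each candidate and each $J$, write down the window
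$$P[\max(0,y-R)..y)\ J\ P[y+1..\min(m,y+R)).$$
In it, allow as starting positions the copies of those $i\in U$ with $i\le y$. Read the output only at the copies of positions $j\ge y+1$.

Concatenate the windows, following each by $k$ copies of a new separator letter. A fragment that starts in one window and ends in another has distance at least $k$ from every dictionary string, so it is never reported. For V2, use the repaired windows with dictionary $D_\ell$. For V3, use the windows with $J=\#$, and the dictionary of all strings obtained by writing $\#$ at one rare position. Backward variants of V1–V3 are handled in the same way.

By the claim, the union of the outputs, translated back to $P$, is $\mathrm{Ext}_k(P,U,D_\ell)$.

Each candidate contributes $O(\ell+k)=O(k\ell)$ letters, so by (7) the windows have total length $O(k^2Bm\lambda)$. Each rare position contributes dictionary size $O(\ell)$, so by (6) the dictionaries have total size $O(N_\ell+kN_\ell\lambda/\log B)$. Summing over the classes proves the lemma. ∎

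### Proof of Theorem 2

Proposition 7 gives $\gamma_0\le\omega/2<2$. Also $\gamma_0\geq 1$, since the output can have $m$ elements.

*Upper bound on $\gamma_k$.* Assume inductively that $\gamma_{k-1}\le\gamma_0$. Choose $\varepsilon>0$ so small that $\gamma'=(1+2\varepsilon)(\gamma_0+\varepsilon)<2$.

Discard dictionary strings longer than $m+k$. Split the rest into chunks of size $O(m^2)$, all but one of size at least $m^2$. Apply Lemma 8 to a chunk $D'$ with $B=\lceil m^\varepsilon\rceil+1$.

Then $\lambda=O(\log m)$ and $\lambda/\log B=O(1)$. The new instances therefore have total pattern length $O(m^{1+2\varepsilon})$ and total dictionary size $O(\|D'\|)$. They are solved in $O(m^{\gamma'}+\|D'\|)$ time. For all chunks but one, the second term dominates. The total is $O(m^{\gamma'}+\|D\|)$, and letting $\varepsilon\to0$ gives $\gamma_k\le\gamma_0$.

*Lower bound on $\gamma_k$.* Given an instance of $\mathrm{AP}_0$, replace every letter by a block of $3k+1$ copies. Use only starting and ending positions at block boundaries. It suffices to show that distinct strings now have distance more than $k$.

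This is clear if their lengths differ. Otherwise, take a block where they differ. An alignment of cost at most $k$ shifts positions by at most $k$. It therefore matches none of the $k+1$ middle letters of this block, a contradiction. Hence $\gamma_0\le\gamma_k$. ∎

### Proof of Theorem 1

For fixed $k$, combine Theorem 2 and Lemma 5.

For $k=o(\log m/\log\log m)$, form chunks as above and apply Lemma 8 recursively with $B=2$. As long as all sizes are at most $m^3$, each level multiplies the total pattern length and the total dictionary size by $O(\log^4m)$. Over $k$ levels the factor is $m^{o(1)}$, so the sizes do stay below $m^3$ for large $m$. Finish with Proposition 7 and Lemma 5. ∎

## 5. The reduction from cycle detection

Fix $p\ge3$. A directed graph is *layered* if its vertices are partitioned into $V_0,\dots,V_{p-1}$ and every edge goes from some $V_t$ to $V_{(t+1)\bmod p}$. In such a graph, every closed walk with $p$ edges is a $p$-cycle.

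**Lemma 9.** Take a layered graph with at most $V$ vertices and $E$ edges, and an integer $1\le s\le V$. For fixed $k$ and either distance, one can construct a $k$-EDSM instance over a constant-size alphabet with
$$n=O(\log V),\qquad m=\tilde O(V^2s^{p-2}),\qquad N=\tilde O(m+EV/s),$$
which has an occurrence if and only if the graph has a $p$-cycle. The construction takes time linear in these bounds.

*Proof.* We first treat $k=0$. We may assume that edges leave every layer, since otherwise there is no cycle.

Let $\ell=\lceil V/s\rceil$. Give the vertices $v\in V_0$ distinct numbers $b(v)\in[0,V)$. Within each other layer, give the vertices distinct pairs $(b(v),o(v))\in[0,s)\times[0,\ell)$. Let $\langle b,b'\rangle$ be a fixed-length encoding of a pair of numbers by $O(\log V)$ letters from $\{0,1\}$.

For each $(b_0,\dots,b_{p-1})\in[0,V)\times[0,s)^{p-1}$, define a *piece*
$$\mathtt{[}\ \langle b_0,b_1\rangle\ \mathtt a^\ell\ \langle b_1,b_2\rangle\ \mathtt a^\ell\cdots\mathtt a^\ell\ \langle b_{p-1},b_0\rangle\ \mathtt{]}.$$

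For every edge $u\to v$ leaving $V_t$, let the segment $G_t$ contain
$$\mathtt a^{\ell-o(u)}\ \langle b(u),b(v)\rangle\ \mathtt a^{o(v)}.$$
For $t=0$, the leading run is replaced by $\mathtt{[}$. For $t=p-1$, the trailing run is replaced by $\mathtt{]}$.

Choose one edge $u_t\to v_t$ from each layer, and concatenate their strings. The result is a piece exactly when

- $b(v_t)=b(u_{(t+1)\bmod p})$ for all $t$, and
- $o(v_t)+\ell-o(u_{t+1})=\ell$ for all $t<p-1$.

These conditions say that the edges form a cycle.

List the pieces as $Q_1,\dots,Q_z$, repeating the last one so that $z=2^J$ is a power of two. For $0\le j<J$, let $K_j$ consist of the empty string and all strings $Q_{i2^j+1}\cdots Q_{(i+1)2^j}$. Set
$$P={\vdash}\,Q_1\cdots Q_z\,{\dashv},\qquad T=\{\vdash\}\,K_{J-1}\cdots K_0\ G_0\cdots G_{p-1}\ K_0\cdots K_{J-1}\,\{\dashv\}.$$
There are $O(Vs^{p-1})$ pieces, each of length $\tilde O(V/s)$. Each $K_j$ has size $O(m)$. The size bounds follow.

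Suppose a cycle spells $Q_i$. The binary expansions of $i-1$ and $z-i$ show that the two groups of segments $K_j$ can spell $Q_1\cdots Q_{i-1}$ and $Q_{i+1}\cdots Q_z$. So $P$ occurs.

Conversely, because of the end markers, a string spelled by $T$ that contains $P$ must equal $P$. The part spelled by $G_0\cdots G_{p-1}$ starts with $\mathtt{[}$, ends with $\mathtt{]}$ and has no other brackets. It is therefore a piece, and the graph has a cycle.

For $k>0$, take new letters $\mathtt x,\mathtt y$. Use the pattern $\mathtt x^kP$ and the first segment $\{\mathtt y^k{\vdash}\}$. An exact occurrence of $P$ gives an occurrence with $k$ substitutions. Conversely, each $\mathtt x$ costs one error, so in an occurrence with at most $k$ errors $P$ is matched exactly. ∎

### Proof of Theorem 3

We may assume $\gamma\ge1$. Write $p=2h+1$, and put
$$\Delta=E^{1/(h+1)},\qquad \Lambda=E^2/\Delta=E\Delta^h=E^{2p/(p+1)},\qquad \rho=E^{\mu}.$$
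Here $\mu>0$ is a small constant, in particular small enough that $\rho^h\le\Delta$. We detect a $p$-cycle in $\tilde O(\Lambda/\rho)$ time.

Deterministic color-coding [AYZ95] reduces the problem, in $\tilde O(E)$ time, to $O(\log E)$ layered subgraphs. Fix one of them. Below, "degree" means total degree in this subgraph before any deletions.

*High degrees.* There are $O(E/(\rho\Delta))$ vertices of degree above $\rho\Delta$. For each, search once around the layers in $O(E)$ time to test whether it lies on a $p$-cycle. This costs $O(\Lambda/\rho)$ in total. Then delete these vertices.

*Low degrees.* Call a vertex *low* if its degree is below $\Delta/\rho^h$. List all paths with $h+1$ edges whose second vertex is low. Their number is at most
$$E\cdot(\Delta/\rho^h)\cdot(\rho\Delta)^{h-1}=\Lambda/\rho.$$
Also list all paths with $h$ edges. There are at most $E(\rho\Delta)^{h-1}\le\Lambda/\rho$ of them.

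A low vertex lies on a $p$-cycle exactly when, for some $u,v$, the first list has a path from $u$ to $v$ and the second has a path from $v$ to $u$. Test this by sorting, and then delete the low vertices.

*The remaining graph.* At most $V=\lceil2E\rho^h/\Delta\rceil$ vertices remain. Apply Lemma 9 with $s=\lceil\rho^{h+1}\rceil$, which is at most $V$ for small $\mu$. Then $EV/s=O(\Lambda/\rho)$ and
$$m=\tilde O\big((E/\Delta)^2\rho^{C}\big)=\tilde O\big(\Lambda^{(p-1)/p}\rho^{C}\big),$$
where $C$ depends only on $p$.

Since $\gamma(p-1)/p<1$, a sufficiently small $\mu$ gives $m^\gamma=\tilde O(\Lambda/\rho)$. Then also $N=\tilde O(\Lambda/\rho)$, and $n=O(\log E)$. The assumed algorithm therefore runs in $\tilde O(\Lambda/\rho)$ time, and any positive $\eta<\mu$ works. ∎

## 6. Equivalence with sparse matrix multiplication

We prove the two directions of Theorem 4.

**A faster $\mathrm{AP}_0$ algorithm gives a faster product.** Suppose $\mathrm{AP}_0$ takes $O(m^\gamma+\|D\|)$ time with $\gamma<9/8$. We want the Boolean product $XA$, where $A$ has at most $d^{5/4}$ ones.

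After padding with zeros, cut $A$ into $s^2$ blocks of side $\ell=\lceil d/s\rceil$. For a block $A'$ and the corresponding $d\times\ell$ slice $X'$ of $X$, use
$$P=(\mathtt a^\ell\mathtt b\,\mathtt a^\ell)^d,\qquad D=\{\mathtt a^i\mathtt b\,\mathtt a^j:\ 0\le i,j<\ell,\ A'[i,j]=1\}.$$
Put in $U$ the position $i$ letters before the $t$-th $\mathtt b$ whenever $X'[t,i]=1$. The position $j$ letters after that $\mathtt b$ is reported exactly when $(X'A')[t,j]=1$.

The total time is $O(s^2d^{2\gamma}+d^{9/4}/s)$. With $\eta=(9/4-2\gamma)/3$ and $s=\lceil d^\eta\rceil$, this is $O(d^{9/4-\eta})$.

**A faster product gives a faster $\mathrm{AP}_0$ algorithm.** Suppose the sparse product takes $O(d^{9/4-\eta})$ time, where we may assume $\eta\le1/4$. If the right factor has $z$ ones, split them into batches of $\lfloor d^{5/4}\rfloor$. The product then takes time
$$O(d^{9/4-\eta}+z\,d^{1-\eta}). \tag{9}$$

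In Section 3, everything except the matrix products takes $\tilde O(m)+O(\|D\|)$ time. Let $d$ be the side of the matrix $A$ of a group, so $d=2s$ or $d=q$. We always have $d=\tilde O(\sqrt m)$. Put $\mu=\eta/20$.

Groups with $d\le m^{1/2-\mu}$ are processed as before. By (4) and (5), they take $\tilde O(m^{1+(1/2-\mu)(\theta-2)})$ time. This exponent is below $9/8$ when $\theta$ is close enough to $9/4$.

By (4) and (5), there are only $\tilde O(m^{2\mu})$ other groups that use a matrix product. For such a group, $r/d=\tilde O(m^{2\mu})$ in Section 3.2, and $(r/q)(L/q)\le m^{2\mu}$ in Section 3.3. In the latter case, multiply the polynomials coefficient by coefficient.

Since only nonzero patterns matter, each group becomes $\tilde O(m^{4\mu})$ Boolean products of side $d$. Each right factor has at most $z$ ones, where $z$ is the number of strings in the group. These strings have length $\Omega(d)$, so the quantities $zd$ sum to $O(\|D\|)$. By (9), the total time for these groups is
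$$\tilde O\big(m^{9/8-\eta/2+6\mu}\big)+\|D\|\cdot\tilde O\big(m^{4\mu-\eta(1/2-\mu)}\big).$$
The first exponent is below $9/8$, and the second is negative. Hence $\gamma_0<9/8$. ∎

## References

- [A+18] K. Aoyama, Y. Nakashima, T. I, S. Inenaga, H. Bannai, M. Takeda. Faster online elastic degenerate string matching. CPM 2018.
- [ABZ26] Amanov, van den Berg, Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054.
- [AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
- [AYZ95] N. Alon, R. Yuster, U. Zwick. Color-coding. J. ACM, 1995.
- [AYZ97] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.
- [B+22] G. Bernardini, P. Gawrychowski, N. Pisanti, S. P. Pissis, G. Rosone. Elastic-degenerate string matching via fast matrix multiplication. SIAM J. Comput., 2022. arXiv:1905.02298.
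- [B+24] G. Bernardini, E. Gabory, S. P. Pissis, L. Stougie, M. Sweering, W. Zuba. Elastic-degenerate string matching with 1 error or mismatch. Theory Comput. Syst., 2024.
- [BPPR20] G. Bernardini, N. Pisanti, S. P. Pissis, G. Rosone. Approximate pattern matching on elastic-degenerate text. Theor. Comput. Sci., 2020.
- [CGL04] R. Cole, L.-A. Gottlieb, M. Lewenstein. Dictionary matching and indexing with errors and don't cares. STOC 2004.
- [CK91] D. Cantor, E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. Acta Informatica, 1991.
- [CT06] T. Cover, J. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
- [DVV19] M. Dalirrooyfard, T. D. Vuong, V. Vassilevska Williams. Graph pattern detection: hardness for all induced patterns and faster non-induced cycles. STOC 2019. arXiv:1904.03741.
- [Far97] M. Farach. Optimal suffix tree construction with large alphabets. FOCS 1997.
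- [G+17] R. Grossi et al. On-line pattern matching on similar texts. CPM 2017.
- [G+25] P. Gawrychowski, A. Górkiewicz, P. Marciniak, S. P. Pissis, K. Pokorski. Faster ED-string matching with $k$ mismatches. arXiv:2503.01388. Published as Faster approximate elastic-degenerate string matching – Part B, CPM 2025.
- [HT84] D. Harel, R. E. Tarjan. Fast algorithms for finding nearest common ancestors. SIAM J. Comput., 1984.
- [IKP21] C. S. Iliopoulos, R. Kundu, S. P. Pissis. Efficient pattern matching in elastic-degenerate strings. Inf. Comput., 2021.
- [KMP09] J. Kärkkäinen, G. Manzini, S. J. Puglisi. Permuted longest-common-prefix array. CPM 2009.
- [LV88] G. M. Landau, U. Vishkin. Fast string matching with $k$ differences. J. Comput. Syst. Sci., 1988.
- [Ope26] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.
- [PRZ25] S. P. Pissis, J. Radoszewski, W. Zuba. Faster approximate elastic-degenerate string matching – Part A. CPM 2025.
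- [Ruž08] M. Ružić. Constructing efficient dictionaries in close to sorting time. ICALP 2008.
- [Tsu10] D. Tsur. Fast index for approximate string matching. J. Discrete Algorithms, 2010.
- [YZ04] R. Yuster, U. Zwick. Detecting short directed cycles using rectangular matrix multiplication and dynamic programming. SODA 2004.
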